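# Stable determination of a convex inclusion of low contrast from a single Cauchy data pair

Claude

*Autonomous unpublished manuscript*

**Abstract.** Global stability theorems for the planar inverse conductivity problem with one or two measurements mostly concern finitely parametrized inclusions, such as polygons. We treat arbitrary convex inclusions, without any smoothness assumption, when their known conductivity is close to that of the background. Any single nontrivial pair of current and voltage data then determines the inclusion among all convex sets, with a logarithmic stability estimate. The admissible contrast depends on a lower bound for the inradius. For two uniform currents we prove uniqueness without such a bound, and in the whole plane the admissible contrast is an absolute constant.

**AMS subject classifications.** 35R30, 35J25, 31A25

## 1. Introduction

A current $f$ with mean zero, injected through the boundary of a planar body $\Omega$, generates a potential $u$ which solves

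$$\nabla\cdot(\sigma\nabla u)=0\ \text{ in }\Omega,\qquad \partial_\nu u=f\ \text{ on }\partial\Omega. \tag{1.1}$$

We assume that

$$\sigma=1+(k-1)\chi_D \tag{1.2}$$

with a known positive constant $k\ne1$, and ask whether the boundary values of $u$ determine the inclusion $D$.

Friedman and Isakov [13] gave a positive answer for convex polygons far from $\partial\Omega$. For suitable currents the distance condition was removed by Barceló, Fabes, and Seo [8] and by Alessandrini and Isakov [3]. Kang and Seo [17] treated discs, and Seo [20] showed that two appropriate currents determine a general polygon. Hanke [14] proved Lipschitz stability in Seo's setting. Stability of logarithmic type for convex polygons and one current is due to Liu and Tsou [18]. Recently, Harrach [15] and Alberti, Sanna, and Santacesaria [1] showed that one random current identifies conductivities in various classes built from finite-dimensional families.

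Less is known for infinite-dimensional classes of shapes. Alessandrini, Isakov, and Powell [4] proved local uniqueness for smooth inclusions, and by [3] nonuniqueness forces parts of the boundary to be analytic. The global question is listed as open by Tsou [21] for one current, and by Alessandrini [2, Problem 3.2] for two currents.

Here we prove two global results for convex inclusions with $k$ close to $1$.

- **One current (Theorem 4.1).** Let $f\neq0$ be arbitrary, and fix a positive lower bound for the inradius of $D$ and for its distance to $\partial\Omega$. Then one measurement distinguishes $D$ from every other convex inclusion, with logarithmic stability in the Hausdorff distance.
- **Two currents (Theorem 5.3).** For the two uniform currents, uniqueness holds without any bound on the inradius. In the whole plane the range of $k$ is universal.

We do not settle the convex case for general $k$, and we do not compute the admissible range.

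The scheme of [14] combines compactness with injectivity of the Jacobian, and it depends on having finitely many parameters. For the class of all convex sets the linearized problem is severely ill-posed, so injectivity does not pass automatically from the limit $k\to1$ to nearby $k$. The local theorem of [4] does not close this gap, since convex curves which are close in the Hausdorff distance need not be smooth or close in $C^1$.

Instead we construct one holomorphic test function whose phase follows the electric field at all scales. The construction uses the classical factorization of a Riemann–Hilbert problem by a Cauchy integral; Riemann–Hilbert methods were applied to the inverse conductivity problem in [4, 9]. The second theorem adapts Novikov's argument for star-shaped gravitating bodies [19, 16] by means of a quadratic identity for two potentials.

Section 2 contains the factorization of the electric field. In Section 3 we compare two inclusions and solve the limit problem $k\to1$. The stability theorem is proved in Section 4, and Section 5 deals with arbitrarily thin inclusions.

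## 2. The forward problem for a convex inclusion

Throughout, $\Omega\subset\mathbb R^2=\mathbb C$ is bounded, simply connected, and smooth. An inclusion is *admissible* if it is a nonempty open convex set with closure in $\Omega$. We write $\nu$ for outer normals and $\tau=i\nu$ for unit tangents. The subscripts $+$ and $-$ refer to the exterior and interior of $D$. In Sections 2–4 we put $\varepsilon=|k-1|$ and assume $0<\varepsilon\le1/2$.

Let $L^2_\diamond(\partial\Omega)$ be the space of square integrable functions with mean zero. For $f$ in this space we normalize $u$ by $\int_{\partial\Omega}u\,ds=0$ and set $\Lambda_f(D)=u|_{\partial\Omega}$. If $u_0$ is the solution for $\sigma=1$, the energy estimate gives

$$\|u-u_0\|_{H^1(\Omega)}\le C(\Omega,f)\,\varepsilon. \tag{2.1}$$

The complex gradient $p=\partial_1u-i\partial_2u$ is holomorphic in $\Omega\setminus\partial D$. We write $p_0$ for the complex gradient of $u_0$.

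We call a domain $O$ *$(r,R)$-starlike* if $B_r(0)\subset O\subset B_R(0)$ and $O$ is star-shaped with respect to every point of $B_r(0)$. Its boundary is then a Lipschitz graph in polar coordinates, and

$$\operatorname{dist}(\lambda\zeta,\partial O)\ge|\lambda-1|\,r\qquad(\zeta\in\partial O,\ \lambda\ge0). \tag{2.2}$$

Hence the radial maximal function $\phi^*(\zeta)=\sup_{\lambda\ne1}|\phi(\lambda\zeta)|$ is dominated by a nontangential one. Boundary values are understood as radial limits. In this section constants depend only on $r$ and $R$. We use three known results.

**Theorem A.** *Let $O$ be $(r,R)$-starlike.*

*(i) (Coifman, McIntosh, and Meyer [10], with Calderón–Zygmund theory.) For $2\le q<\infty$ and $N\in L^q(\partial O)$, the Cauchy integral*

$$L(z)=\frac1{2\pi i}\oint_{\partial O}\frac{N(\zeta)\,d\zeta}{z-\zeta} \tag{2.3}$$

*satisfies $\|L^*\|_q\le Cq\|N\|_q$. Almost everywhere, $L_+-L_-=N$ and $L_++L_-$ is twice the principal value.*

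*(ii) (Dahlberg [11].) The Poisson integral $\phi$ in $O$ of $b\in L^2(\partial O)$ satisfies $\|\phi^*\|_2\le C\|b\|_2$.*

*(iii) (Escauriaza, Fabes, and Verchota [12]; see also [7].) If $O=D$, then $u$ is continuous and $(\nabla u)^*\in L^2(\partial D)$, where the supremum is taken over $\lambda$ near $1$. Almost everywhere on $\partial D$ we have $\partial_\tau u_+=\partial_\tau u_-$ and $\partial_\nu u_+=k\,\partial_\nu u_-$.*

At a corner of $D$ the field $p$ is in general unbounded, so it is not uniformly close to $p_0$. The following lemma is the substitute.

**Lemma 2.1.** *Let $D$ be admissible and $(r,R)$-starlike, and let $\varepsilon\le\varepsilon_0(r,R)$. Then $p=ge^L$, where $g$ is holomorphic in $\Omega$, $L$ is holomorphic in $\mathbb C\setminus\partial D$, and*

$$|L(z)|\le C\varepsilon\Big(1+\log^+\frac1{\operatorname{dist}(z,\partial D)}\Big). \tag{2.4}$$

*For every disc $Q$ of radius $\varrho$ there is a number $L_Q$ with*

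$$|L(z)-L_Q|\le C\varepsilon\Big(1+\log^+\frac{\varrho}{\operatorname{dist}(z,\partial D)}\Big),\qquad z\in Q\setminus\partial D. \tag{2.5}$$

*If $O\supset D$ is $(r,R)$-starlike, and $L$ is read as $L_+$ on $\partial D$, then*

$$\int_{Q\cap\partial O}|L-L_Q|^2\,ds\le C\varepsilon^2\varrho. \tag{2.6}$$

*Proof.* The transmission conditions give $|p_+-p_-|\le\varepsilon|p_-|$. Thus $p_+=e^Np_-$ with a measurable function $N$ satisfying $|N|\le2\varepsilon$. Let $L$ be its Cauchy integral (2.3) over $\partial D$.

By Theorem A(i) and the exponential series, $\exp L^*\in L^2(\partial D)$ if $\varepsilon$ is small. Hence $g=pe^{-L}$ satisfies $g^*\in L^1(\partial D)$ and $g_+=g_-$. Apply Cauchy's formula on both sides of $\partial D$, using the curves $\lambda^{\pm1}\partial D$. As $\lambda\to1$ their contributions cancel, so $g$ extends holomorphically across $\partial D$.

A convex curve has length at most $2\pi\varrho$ in a disc of radius $\varrho$. A dyadic decomposition therefore gives (2.4). Now split $L=L^{(1)}+L^{(2)}$, where $L^{(1)}$ is the integral over $\partial D\cap2Q$, and let $L_Q$ be the value of $L^{(2)}$ at the centre of $Q$. The same length bound shows that $|L^{(2)}-L_Q|\le C\varepsilon$ in $Q$, and that $|L^{(1)}|$ is bounded by the right-hand side of (2.5).

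Finally, the radial projection from $\partial D$ to $\partial O$ is bi-Lipschitz. So Theorem A(i) gives $\|L^{(1)}\|_{L^2(\partial O)}^2\le C\varepsilon^2\varrho$, which proves (2.6). ∎

For $y\in O$ put $d(y)=\operatorname{dist}(y,\partial O)$. Choose a nearest point $\zeta\in\partial O$ and set $\hat y=(1+2d(y)/r)\zeta$. By (2.2),

$$\operatorname{dist}(\hat y,O)\ge2d(y),\qquad|\hat y-y|\le Cd(y). \tag{2.7}$$

**Lemma 2.2.** *In the setting of Lemma 2.1 there is a real harmonic function $\phi$ in $O$ with*

$$|\phi(z)-\operatorname{Im}L(\hat y)|\le C\varepsilon\qquad\text{for }y\in O,\ |z-y|\le d(y)/2.$$

*In particular, $|\nabla\phi|\le C\varepsilon/d$.*

*Proof.* Let $d=d(y)\le\varrho$, and let $\phi_b$ be the Poisson integral of a function $b\in L^2(\partial O)$ which vanishes in $B_\varrho(y)$. Extended by zero, $|\phi_b|$ is subharmonic in $B_\varrho(y)$. By Theorem A(ii) and polar coordinates, its square has integral at most $C\varrho\|b\|_2^2$ over this disc. Hence $|\phi_b|\le C\varrho^{-1/2}\|b\|_2$ in $B_{\varrho/2}(y)$.

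For $\varrho>2d$, Beurling's projection theorem bounds the harmonic measure of $\partial B_{\varrho/2}(y)$ in $O\cap B_{\varrho/2}(y)$, seen from $y$, by $C(d/\varrho)^{1/2}$. So for all $\varrho\ge d$,

$$|\phi_b(y)|\le Cd^{1/2}\varrho^{-1}\|b\|_2. \tag{2.8}$$

Let $\phi$ be the Poisson integral of $\operatorname{Im}L|_{\partial O}$, and put $Q_j=B_{2^jd}(y)$. By (2.5)–(2.7),

$$\|L-L(\hat y)\|_{L^2(Q_j\cap\partial O)}\le Cj\varepsilon(2^jd)^{1/2},\qquad j\ge1.$$

Split the boundary data of $\phi-\operatorname{Im}L(\hat y)$ according to the rings $Q_j\setminus Q_{j-1}$ and apply (2.8) to each piece. This yields

$$|\phi(y)-\operatorname{Im}L(\hat y)|\le C\varepsilon\sum_j j2^{-j/2}\le C\varepsilon.$$

If $|z-y|\le d/2$, the same bound holds at $z$, and $|L(\hat z)-L(\hat y)|\le C\varepsilon$ by (2.5) and (2.7). ∎

## 3. The inverse problem for a convex inclusion

For two bounded open convex sets $D_1,D_2$ we write

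$$O=D_1\cup D_2,\qquad K=D_1\cap D_2,\qquad P=O\setminus\overline K,\qquad s=\chi_{D_1}-\chi_{D_2}.$$

If both are admissible, let $u_j$ and $p_j$ be their potentials and complex gradients for the same current. Put

$$W=\frac{u_1-u_2}{k-1},\qquad p=\begin{cases}p_2&\text{in }D_1\setminus\overline{D_2},\\ p_1&\text{in }D_2\setminus\overline{D_1}.\end{cases}$$

Then $W$ is harmonic in $\Omega\setminus\overline O$, and $\|W\|_{H^1(\Omega)}\le C$ by (2.1).

**Lemma 3.1.** *Let $G=\Omega$, or let $G$ be a Lipschitz domain with $\overline O\subset G$ and $\overline G\subset\Omega$. If $H$ is holomorphic near $\overline G$ and $h=H'$, then*

$$\int_Ps\,h\,\bar p\,dx=(k-1)\int_{G\setminus O}\nabla W\cdot\nabla H\,dx+\int_{\partial G}(H\,\partial_\nu W-kW\,\partial_\nu H)\,ds. \tag{3.1}$$

*Proof.* Green's formula gives

$$\int_G(\sigma_1\nabla u_1-\sigma_2\nabla u_2)\cdot\nabla H=(k-1)\int_{\partial G}H\,\partial_\nu W,$$

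$$\int_G(\nabla u_1-\nabla u_2)\cdot\nabla H=(k-1)\int_{\partial G}W\,\partial_\nu H.$$

Subtract $k$ times the second identity from the first. Then use $\sigma_j-k=(1-k)(1-\chi_{D_j})$ and $\nabla u_j\cdot\nabla H=h\bar p_j$. ∎

We want to choose $h$ so that the integrand on the left of (3.1) has positive imaginary part. Convexity enters through the next lemma.

**Lemma 3.2.** *(a) If $K\ne\emptyset$, there is a harmonic function $\psi_0$ in $O$ with $|\psi_0|\le2$, and with $s\psi_0>0$ in $P$.*

*(b) Let $D_0$ be a nonempty bounded open convex set. There is $m>0$ such that, whenever $D_1$ and $D_2$ are sufficiently close to $D_0$ in the Hausdorff distance, there is a harmonic function $\psi$ in $O$ with $|\psi|\le3$, and with $s\psi\ge m$ in $P$.*

*Proof.* (a) Assume $0\in K$, and let $\varrho_j(\vartheta)$ be the radial function of $D_j$. Define a function of the polar angle by $\varsigma=1$ where $\varrho_1>\varrho_2$ and $\varsigma=-1$ elsewhere. Consider the double layer potentials

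$$\psi_0(z)=\frac1{2\pi}\oint_{\partial O}\varsigma\,d\arg(\zeta-z),\qquad\psi_K(z)=\frac1{2\pi}\oint_{\partial K}\varsigma\,d\arg(\zeta-z).$$

The curves $\partial O$ and $\partial K$ agree where $\varrho_1=\varrho_2$. Over each component of $\{\varrho_1\ne\varrho_2\}$ they enclose a component of $P$, on which $\varsigma=s$. Summing the winding numbers gives

$$\psi_0=\psi_K+s\qquad\text{in }K\cup P. \tag{3.2}$$

Clearly $|\psi_K|\le1$ in $K$.

For $z\notin\overline K$, the rays from $z$ which meet $K$ fill an angle smaller than $\pi$. Each of them enters and leaves $K$ once, and

$$\psi_K(z)=\frac1{2\pi}\int(\varsigma_{\rm exit}-\varsigma_{\rm entry})\,d\alpha .$$

Let $\alpha_\pm(z)$ be the angular measure of the rays with $\varsigma_{\rm exit}=\pm1$. Then

$$\pm\psi_K(z)<1-\alpha_\mp(z)/\pi. \tag{3.3}$$

Together with (3.2) this proves (a).

(b) We may assume that $B_r(0)\subset K$ and $O\subset B_R(0)$ with fixed $r,R$. Suppose that the directions of $z,z'\in P$ satisfy $\big|z/|z|-z'/|z'|\big|\le r/(2R)$, and let

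$$\Gamma=\big\{\zeta\in\partial K:\ \big|\zeta/|\zeta|+z/|z|\big|\le r/(2R)\big\}.$$

On $\Gamma$ we have $\nu\cdot\zeta\ge r$, and therefore $\nu\cdot z\le0$ and $\nu\cdot z'\le0$. So $\Gamma$ consists of exit points for both $z$ and $z'$, and $d\alpha\ge r(2R)^{-2}ds$ on $\Gamma$ for both. Since $\Gamma$ has length at least $r^2/(2R)$, (3.3) gives

$$\psi_K(z)-\psi_K(z')\le2-3c$$

with some $c=c(r,R)\in(0,1/3)$.

Hence the two sets of directions

$$Z_\pm=\{z/|z|:\ z\in P,\ \pm\psi_K(z)\ge1-c\}$$

have distance at least $r/(2R)$. Choose a function $\ell_0$ of the direction with $|\ell_0|\le1$, with Lipschitz constant at most $4R/r$, and with $\ell_0=\pm1$ on $Z_\pm$.

The functions obeying these two bounds form a compact subset of $C(\partial D_0)$. By Walsh's theorem, harmonic polynomials are dense in the continuous functions on a Jordan curve. So there are a fixed neighbourhood of $\partial D_0$ and a fixed finite set of harmonic polynomials, one of which, say $\ell$, satisfies $|\ell-\ell_0|\le1/2$ in that neighbourhood. If $D_1,D_2$ are close to $D_0$, the neighbourhood contains $\overline O\setminus K$, and $|\ell|\le3/2$ in $O$ by the maximum principle.

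Put $\psi=\psi_0-c\ell/2$ and let $z\in P$. If $s\psi_0(z)\ge c$, then $s\psi(z)\ge c/4$. Otherwise (3.2) shows that $s\ell_0(z)=-1$. Then $s\ell(z)\le-1/2$, and again $s\psi(z)\ge c/4$. ∎

Part (a) settles the limit $k\to1$. This is a linear inverse problem of potential theory of the kind studied in [9, 16], and we claim no novelty for it.

**Proposition 3.3.** *Let $D_1,D_2\subset\Omega$ be open and convex with $D_1\neq\emptyset$, and let $f\ne0$. If $\int_\Omega s\,h\,\bar p_0\,dx=0$ for all complex polynomials $h$, then $D_1=D_2$.*

*Proof.* Polynomials are dense in the square integrable holomorphic functions on a Jordan domain. If $K=\emptyset$, we may therefore take $h=p_0\ell$, where $\ell$ is complex affine with $s\operatorname{Im}\ell>0$ in $O$. The integral then has positive imaginary part, which is a contradiction.

If $K\neq\emptyset$, let $\Psi$ be holomorphic in $O$ with $\operatorname{Im}\Psi=\psi_0$. The function $\tanh(\Psi/2)$ is bounded, and its imaginary part has the sign of $\psi_0$. The choice $h=p_0\tanh(\Psi/2)$ shows that $P$ is empty. ∎

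## 4. Logarithmic stability for a convex inclusion

For $\delta>0$ let $\mathcal A_\delta$ be the set of admissible inclusions which contain a disc of radius $\delta$ and have distance at least $\delta$ from $\partial\Omega$. We write $d_H$ for the Hausdorff distance.

**Theorem 4.1.** *Let $f\in L^2_\diamond(\partial\Omega)\setminus\{0\}$ and $\delta>0$. There are positive constants $\varepsilon_0,\gamma,C$, depending only on $\Omega,f,\delta$, with the following property. Let $0<|k-1|\le\varepsilon_0$, let $D_1\in\mathcal A_\delta$, and let $D_2$ be any admissible inclusion. If*

$$\|\Lambda_f(D_1)-\Lambda_f(D_2)\|_{L^2(\partial\Omega)}\le\eta\,|k-1|$$

*for some $\eta\in(0,1/2]$, then*

$$d_H(\partial D_1,\partial D_2)\le C\,|\log\eta|^{-\gamma}.$$

*In particular, $\Lambda_f(D_1)=\Lambda_f(D_2)$ implies $D_1=D_2$.*

*Proof.* If the theorem is false, then for every $l\in\mathbb N$ there are $k,D_1,D_2,\eta$ as above with $\varepsilon\le1/l$ and

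$$d_H(\partial D_1,\partial D_2)>l\,|\log\eta|^{-1/l}. \tag{4.1}$$

The left-hand side is bounded, so $\eta\to0$. We suppress the index $l$, pass to subsequences freely, and take $l$ large. All constants are independent of $l$, and $o(1)$ refers to $l\to\infty$, uniformly in the points under consideration.

*Step 1: The common limit.* By Blaschke's selection theorem, $\overline{D_1}$ and $\overline{D_2}$ converge to compact convex sets, and their characteristic functions converge almost everywhere. Take $G=\Omega$ and a polynomial $H$ in (3.1). The right-hand side is at most $C(\varepsilon+\eta)$ in modulus. By (2.1) and Proposition 3.3, both limits have the same interior $D_0\in\mathcal A_\delta$.

After a translation, $D_1$, $D_2$, and $O$ are $(r,R)$-starlike with fixed $r\le1$ and $R$. Moreover, $d=\operatorname{dist}(\cdot,\partial O)$ is $o(1)$ in $P$.

Fix $\lambda>1$ such that $G_0=\lambda D_0$ has closure in $\Omega$ and $p_0\ne0$ on $\partial G_0$. Write $p_j=g_je^{L_j}$ as in Lemma 2.1. By (2.1) and (2.4), $g_j\to p_0$ uniformly on $\partial G_0$, hence in $G_0$. Let $n$ be the number of zeros of $p_0$ in $G_0$. Hurwitz's theorem and the maximum principle give

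$$p_j=g_0\,q_j\,e^{L_j}\,(1+o(1))\qquad\text{in }G_0\setminus\partial D_j. \tag{4.2}$$

Here $q_j$ is a monic polynomial of degree $n$ with zeros in $G_0$, and $g_0$ is a fixed holomorphic function without zeros in $\overline{G_0}$.

*Step 2: Propagation of smallness.* The function $W$ is bounded in $H^1(\Omega)$, has zero Neumann data, and satisfies $\|W\|_{L^2(\partial\Omega)}\le\eta$. By the interior Hölder stability of the Cauchy problem [6], $|W|\le C\eta^c$ in a fixed neighbourhood of $\partial G_0$.

Let $\rho>0$ be small, and let $z\in G_0$ satisfy $\operatorname{dist}(z,O)\ge r\rho$. By (2.2), $z$ is joined to $\partial G_0$ along its ray by a chain of at most $C\log(1/\rho)$ overlapping discs whose radii are comparable to their distance from $O$. Iterating the three circles inequality gives

$$|W(z)|+|\nabla W(z)|\le C\rho^{-2}\eta^{c\rho^A}$$

with some constant $A\ge1$. We choose $\rho=|\log\eta|^{-1/(2A)}$. Then $\rho\to0$ and $\eta^{c\rho^A}=\exp(-c\rho^{-A})$, so

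$$|W(z)|+|\nabla W(z)|\le\rho^{n+2}\qquad\text{for }z\in G_0,\ \operatorname{dist}(z,O)\ge r\rho. \tag{4.3}$$

*Step 3: The test function.* Take $\phi$ from Lemma 2.2, applied to $L_1$, and $\psi$ from Lemma 3.2(b). For $0<\theta\le1/3$ let $\Psi$ be holomorphic in $O$ with

$$\operatorname{Im}\Psi=\phi+\theta\psi,\qquad\operatorname{Re}\Psi(0)=0.$$

Then $|\Psi'|\le C(\varepsilon+\theta)/d$. Integrating along rays and using (2.2), we can fix $\theta$, independently of $l$, so that

$$c\,d^{1/8}\le|e^\Psi|\le Cd^{-1/8}. \tag{4.4}$$

Our test function is

$$h=g_0\,q_1\,e^\Psi.$$

It satisfies $|h|\le Cd^{-1/8}$ and $|h'|\le Cd^{-9/8}$.

Put $h_\rho(z)=h(z/(1+2\rho))$ and $G=(1+\rho)O$. Then $|h_\rho|\le C\rho^{-1/8}$ in $\overline G$, and $|h_\rho-h|\le Cd^{-1/8}\min(1,\rho/d)$ in $O$. Since $|\{d<a\}|\le Ca$ for $a>0$, we get $\|h_\rho-h\|_{L^2(O)}\le C\rho^{3/8}$.

Insert the primitive of $h_\rho$ which vanishes at $0$ into (3.1). The volume term is at most $C\rho^{3/8}$, because $|G\setminus O|\le C\rho$. The boundary term is controlled by (4.3). For the real function $I=s\operatorname{Im}(h\bar p)$ this gives the first of the estimates

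$$\Big|\int_PI\,dx\Big|\le C\rho^{3/8},\qquad\int_{P\cap\{d<\rho\}}|I|\,dx\le C\rho^{3/8}. \tag{4.5}$$

The second follows from the Cauchy–Schwarz inequality.

*Step 4: The integrand is mostly positive.* Let $y\in P$ with $d=d(y)\ge\rho$. Put

$$Q=B_{d/2}(y),\qquad c_j=e^{L_j(\hat y)},\qquad M=\sup_Q|q_1|.$$

Since $q_1$ is monic, $M\ge(d/2)^n$. By (2.4), $|c_1|\ge cd$.

In the exterior disc $B_d(\hat y)\subset G_0$, (4.2) and (2.5) give $p_j=g_0c_jq_j(1+o(1))$. In the same disc (4.3) gives $|p_1-p_2|\le\rho^{n+2}=o(1)|c_1|M$. On polynomials of degree at most $n$, the supremum norms over $B_d(\hat y)$ and over $Q$ are uniformly equivalent, by (2.7). Hence

$$\sup_Q|c_2q_2-c_1q_1|=o(1)\,|c_1|M.$$

The points of $Q$ within distance $ad$ of $\partial D_j$ have area at most $Cad^2$. So (2.5) implies $\int_Q|e^{L_j}/c_j-1|\le C\varepsilon d^2$. Together with (4.2) we obtain

$$\int_Q|p_j-g_0c_1q_1|\,dx=o(1)\,|c_1|Md^2,\qquad j=1,2. \tag{4.6}$$

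By Lemma 2.2, the argument of $e^\Psi\bar c_1$ differs from $\theta\psi$ by at most $C\varepsilon$ in $Q$. In $P$ we have $\theta m\le s\theta\psi\le1$, and in $Q$ the modulus $|e^\Psi|$ is comparable to $|e^{\Psi(y)}|$. Therefore

$$s\operatorname{Im}\big(h\,\overline{g_0c_1q_1}\big)\ge c\,|c_1|\,|e^{\Psi(y)}|\,|q_1|^2\qquad\text{in }Q\cap P. \tag{4.7}$$

Because $K$ is convex, $P$ contains a half-disc of $B_{d/10}(y)$. The integral of $|q_1|^2$ over this half-disc is at least $cM^2d^2$.

Put $a(y)=|c_1||e^{\Psi(y)}|M^2d^2$, so that $a(y)\ge cd^{2n+4}$ by (4.4). For the positive and negative parts of $I$, (4.6) and (4.7) yield

$$\int_{P\cap B_{d/10}(y)}I^+\ge c\,a(y),\qquad\int_{P\cap B_{d/2}(y)}I^-=o(1)\,a(y). \tag{4.8}$$

*Step 5: Conclusion.* By Vitali's lemma there are disjoint discs $B_{d(y)/10}(y)$ with centres in $P\cap\{d\ge\rho\}$ whose fivefold enlargements cover this set. Summing (4.8) over them and using (4.5), we find

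$$\int_PI^+\le\int_PI^-+C\rho^{3/8}\le o(1)\int_PI^++C\rho^{3/8}.$$

Thus $\int_PI^+\le C\rho^{3/8}$. By (4.8), every $y\in P$ satisfies either $d(y)<\rho$ or $d(y)^{2n+4}\le C\rho^{3/8}$. Finally, (2.2) gives

$$d_H(\partial D_1,\partial D_2)\le\max|\varrho_1-\varrho_2|\le C\sup_Pd\le C\rho^{3/(16n+32)}.$$

The right-hand side is a constant times a fixed negative power of $|\log\eta|$. This contradicts (4.1). ∎

## 5. The case of arbitrarily thin inclusions

The constant $m$ of Lemma 3.2 degenerates for thin inclusions. With two currents a different argument is available. In this section we put $t=(1-k)/(1+k)$ and $x\times y=x_1y_2-x_2y_1$. A dot denotes the tangential derivative on $\partial D$.

Now let $u_1,u_2$ be two potentials for the *same* inclusion. Their stream functions are defined by $\nabla v_j=\sigma(-\partial_2u_j,\partial_1u_j)$, and they solve the conductivity equation with coefficient $1/\sigma$. The functions $F_{j+}=u_j+iv_j$ and $F_{j-}=u_j+iv_j/k$ are holomorphic outside and inside $D$, respectively. For $a\in\mathbb R^2$ we set

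$$U=(u_1,u_2),\qquad V=(-v_2,v_1),\qquad\omega_a=(U-a)\times dU+\frac1k(V-a)\times dV.$$

On $\partial D$ we identify this one-form with its density with respect to arc length. Outside $\overline D$,

$$d\omega_a=2(1+1/k)\det\nabla U\,dx. \tag{5.1}$$

Replace $U,V$ by $U-a,V-a$ in the definition of $F_{j\pm}$, and put

$$\Theta_+=F_{1+}dF_{2+}-F_{2+}dF_{1+},\qquad\Theta_-=k\,(F_{1-}dF_{2-}-F_{2-}dF_{1-}).$$

Multiplying out shows that the imaginary parts agree on $\partial D$, and that

$$\Theta_+-\Theta_-=(1-k)\,\omega_a\qquad\text{on }\partial D. \tag{5.2}$$

The form $\omega_a$ takes the place of Novikov's measure $(x-a)\cdot\nu\,ds$. The next criterion holds for every contrast. Primes refer to a second inclusion.

**Proposition 5.1.** *Let $D,D'$ be admissible with $D\cap D'\ne\emptyset$, and put $O=D\cup D'$. Assume that $U=U'$ and $V=V'$ outside $\overline O$, and that $\det\nabla U$ and $\det\nabla U'$ are positive almost everywhere in $O$. If, for some $a$, we have $\omega_a\ge0$ on $\partial D$ and $\omega'_a\ge0$ on $\partial D'$, then $D=D'$.*

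*Proof.* For a complex polynomial $q$, (5.2) and Cauchy's theorem give

$$(1-k)\oint_{\partial D}q\,\omega_a=\oint_\Gamma q\,\Theta_+,$$

where $\Gamma\subset\Omega$ is a curve surrounding $\overline O$. Therefore

$$\oint_{\partial D}H\,\omega_a=\oint_{\partial D'}H\,\omega'_a \tag{5.3}$$

for all harmonic polynomials $H$.

Move the parts of these integrals which lie on $\partial O$ to one side, and estimate the rest by the maximum principle. Harmonic polynomials are dense in $C(\partial O)$, so this bounds the total variation of $\omega_a-\omega'_a$ on $\partial O$. As both measures are nonnegative,

$$\int_{\partial D\setminus\overline{D'}}\omega_a+\int_{\partial D'\setminus\overline D}\omega'_a\le\int_{\partial D\cap D'}\omega_a+\int_{\partial D'\cap D}\omega'_a. \tag{5.4}$$

Assume $0\in D\cap D'$, and apply Stokes' theorem to $\omega'_a$ on $\lambda(D\setminus\overline{D'})$ with $\lambda>1$. On the outer part of the boundary, $\omega'_a=\omega_a$. Letting $\lambda\to1$ and using Theorem A(iii) and (5.1), we get

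$$\int_{\partial D\setminus\overline{D'}}\omega_a-\int_{\partial D'\cap D}\omega'_a=2(1+1/k)\int_{D\setminus\overline{D'}}\det\nabla U'\,dx.$$

The same identity holds with the two inclusions exchanged. By (5.4), both $D\setminus\overline{D'}$ and $D'\setminus\overline D$ are empty. ∎

The sign of the Jacobian comes from the following result.

**Theorem B** (Alessandrini and Nesi [5]). *Let both components of $U\in H^1(G)\cap C(\overline G)$ solve the conductivity equation in a smooth Jordan domain $G$. If $U$ maps $\partial G$ homeomorphically onto a convex curve, preserving orientation, then $\det\nabla U>0$ almost everywhere in $G$.*

We first verify the criterion for the *free space fields* of $D$. These are the solutions in $\mathbb R^2$ for which $U-x$ and $V-x$ vanish at infinity. Theorem B applies to them in large discs.

Let $w(e)$ be the width of $D$ in the direction of a unit vector $e$, let $w_0$ be the minimal width, and let $x_D$ be the centroid. We use the norm

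$$\|x\|_D=\sup_e\frac{|x\cdot e|}{w(e)}.$$

The inequalities

$$(x-x_D)\cdot\nu\ge\frac{w(\nu)}3\ \text{ on }\partial D,\qquad\oint_{\partial D}\|\tau\|_D\,ds\le C,\qquad|x\times y|\le C|D|\,\|x\|_D\|y\|_D \tag{5.5}$$

hold with absolute constants. The first is the classical property of the centroid. The other two are affinely invariant, and follow by putting $D$ in John's position.

**Proposition 5.2.** *There are absolute constants $t_0,c,C>0$ such that, for $|t|\le t_0$, the free space fields of every bounded convex domain $D$ satisfy*

$$\sup_{\partial D}\big(\|U-x\|_D+\|V-x\|_D\big)+\oint_{\partial D}\big(\|\dot U-\tau\|_D+\|\dot V-\tau\|_D\big)ds\le C|t| \tag{5.6}$$

*and, whenever $\|a-x_D\|_D\le1/12$,*

$$\omega_a\ge c\,w_0\,(|\dot U|+|\dot V|)\qquad\text{almost everywhere on }\partial D. \tag{5.7}$$

*Proof.* *Step 1: Integral equations.* Consider the Neumann–Poincaré operator

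$$T\mu(z)=\oint_{\partial D}\kappa(z,\zeta)\mu(\zeta)\,ds(\zeta),\qquad\kappa(z,\zeta)=\frac{(z-\zeta)\cdot\nu(z)}{\pi|z-\zeta|^2}.$$

As observed by C. Neumann, convexity makes this kernel nonnegative. For almost every $\zeta$, the measure $\kappa(z,\zeta)\,ds(z)$ is the distribution of the other endpoint of a chord through $\zeta$ with uniformly distributed direction. So $T$ is a positive contraction of $L^1(\partial D)$.

Let $\Xi_\pm$ be holomorphic one-forms outside and inside $D$ with square integrable maximal functions. Suppose that $\Xi_+/dz\to c_\infty$ at infinity, and that $\Xi_+-\Xi_-=\mu\,ds$ is real on $\partial D$. Cauchy's formula and Theorem A(i) give

$$\frac{\Xi_\pm}{dz}=c_\infty+\frac1{2\pi i}\oint\frac{\mu\,ds}{z-\zeta},\qquad\operatorname{Re}(\Xi_++\Xi_-)=\big(2\operatorname{Re}(c_\infty\tau)+T\mu\big)ds. \tag{5.8}$$

Applied to the pairs $(dF_{j+},k\,dF_{j-})$ and $(-i\,dF_{j+},-i\,dF_{j-})$, this yields

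$$(1-tT)\dot U=(1+t)\tau,\qquad(1+tT)\dot V=(1-t)\tau. \tag{5.9}$$

The Neumann series and (5.5) now give the integral bound in (5.6). By the exterior maximum principle, $(U-x)\cdot e$ and $(V-x)\cdot e$ each vanish somewhere on $\partial D$. This gives the supremum bound.

Next we apply (5.8) to $\Theta_\pm$, for which $c_\infty=0$. Put $A=(U-a)\times\dot U$ and $B=(V-a)\times\dot V/k$. Then $\omega_a=A+B$ and $\operatorname{Re}(\Theta_++\Theta_-)=(1+k)(A-B)\,ds$. By (5.2) we get $A-B=tT\omega_a$, that is, $2A=(1+tT)\omega_a$. Applying $1-tT$ and using (5.9), we arrive at

$$(1-t^2T^2)\,\omega_a=2(1+t)(U-a)\cdot\nu-2t\,b, \tag{5.10}$$

where

$$b(z)=\oint\kappa(z,\zeta)\,\big(U(\zeta)-U(z)\big)\times\dot U(\zeta)\,ds(\zeta).$$

*Step 2: The bound $|b|\le Cw(\nu)$.* Fix a point $z$ at which $\partial D$ has a tangent and $T|\dot U|$ is finite. Choose coordinates $\zeta=\zeta_1+i\zeta_2$ with $z=0$ and $D\subset\{0<\zeta_2<w\}$, where $w=w(\nu(z))$. The fields $U$ and $V$ transform with the coordinates.

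Let $y\in\mathbb C$. A line through $\zeta$ at angle $\alpha$ to $y-\zeta$ has distance $|\zeta-y||\sin\alpha|$ from $y$. By the description of $\kappa$ through chords, the norm of $T$ on $L^1(|\zeta-y|^{-3/4}ds)$ is thus at most $\pi^{-1}\int_0^\pi(\sin\alpha)^{-3/4}d\alpha$. Also $\oint|\zeta-y|^{-3/4}|d\zeta_2|\le Cw^{1/4}$. For small $|t|$, the second components of (5.9) therefore give

$$\oint|\zeta-y|^{-3/4}\big(|du_2|+|dv_1|\big)\le Cw^{1/4}\qquad\text{for all }y. \tag{5.11}$$

By (5.8), the derivatives of $F_{1-}$ and $F_{2-}$ are bounded constants plus bounded multiples of the Cauchy integrals of $dv_1$ and $du_2$, respectively. Integrate them along the segment between $y,\tilde y\in D$, and use (5.11) together with

$$\Big|\log\frac{\tilde y-\zeta}{y-\zeta}\Big|\le C|y-\tilde y|^{3/4}\big(|\zeta-y|^{-3/4}+|\zeta-\tilde y|^{-3/4}\big).$$

For $(X,Y)=U-U(0)$ this gives

$$|X|+|Y|\le C\big(|\zeta|+w^{1/4}|\zeta|^{3/4}\big)\qquad\text{on }\partial D. \tag{5.12}$$

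By (5.6) we also have $|Y|\le Cw$ and $\oint|dY|\le Cw$.

Here $\kappa=\zeta_2/(\pi|\zeta|^2)$, so $\kappa XY\to0$ as $\zeta\to0$. Integration by parts gives

$$b(0)=2\oint\kappa X\,dY+\oint XY\,d\kappa.$$

Since $\kappa|X|\le C(1+(w/|\zeta|)^{3/4})$, the first integral is at most $Cw$ in modulus by (5.11). For the second we use

$$|d\kappa|\le C\big(|\zeta|^{-2}|d\zeta_2|+\zeta_2|\zeta|^{-3}ds\big)$$

and the length bound for convex curves. The part $|\zeta|\le w$ contributes at most

$$Cw^{1/2}\int_{|\zeta|\le w}|\zeta|^{-1/2}ds\le Cw.$$

On the remaining part $|XY|\le Cw|\zeta|$, and the contribution is at most

$$C\int_{|\zeta|>w}\big(|d\zeta_2|+w^2|\zeta|^{-2}ds\big)\le Cw.$$

*Step 3: Positivity.* By (5.5), (5.6), and Step 2, the right-hand side of (5.10) is at least $w(\nu)/3$ for small $|t|$. The operator $(1-t^2T^2)^{-1}$ is positive for either sign of $t$. Hence

$$\omega_a\ge\frac{w_0}{3}\,S,\qquad S=(1-t^2T^2)^{-1}1.$$

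On the other hand, (5.9) gives

$$\Big|\frac{\dot U}{1+t}+\frac{\dot V}{1-t}\Big|=2\,\big|(1-t^2T^2)^{-1}\tau\big|\le2S.$$

Since $\dot v_j=\partial_\nu u_{j+}$, we have $\dot U\cdot\dot V=\det\nabla U_+\ge0$. So each of the two summands has length at most $2S$, and (5.7) follows. ∎

**Theorem 5.3.** *(a) There is an absolute constant $\varepsilon_*>0$ with the following property. If $0<|k-1|\le\varepsilon_*$ and two bounded convex domains have the same free space field $U$ outside some disc, then they coincide.*

*(b) Let $f_1,f_2$ be the two components of the normal $\nu$ on $\partial\Omega$, and let $\delta>0$. There is $\varepsilon_1=\varepsilon_1(\Omega,\delta)>0$ such that, for $0<|k-1|\le\varepsilon_1$, the map*

$$D\mapsto\big(\Lambda_{f_1}(D),\Lambda_{f_2}(D)\big)$$

*is injective on the set of all admissible inclusions with $\operatorname{dist}(D,\partial\Omega)\ge\delta$.*

*Proof.* (a) The complement of the union of two compact convex sets is connected. So, by unique continuation, the fields of the two domains $D,D'$ agree outside $\overline{D\cup D'}$. It remains to find a point $a$ which serves for both. Consider

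$$J(a)=\oint_{\partial D}(x-a)\,\omega_a.$$

This function is affine in $a$, because $\oint\dot U=\oint\dot V=0$. It is the same for $D$ and $D'$ by (5.3), whose derivation used only the agreement of the exterior fields.

If $U$ and $V$ are replaced by $x$, and $k$ by $1$, then $J(a)$ becomes $6|D|(x_D-a)$. By (5.5) and (5.6),

$$\|J(a)-6|D|(x_D-a)\|_D\le C|t||D|\qquad\text{for }\|a-x_D\|_D\le1.$$

For small $|t|$, the function $J$ thus has exactly one zero $a$, and $\|a-x_D\|_D\le1/12$. The same estimate holds for $D'$. By (5.5), $a\in D\cap D'$. Propositions 5.2 and 5.1 now give $D=D'$.

(b) Constants may now depend on $\Omega$ and $\delta$. Let $U^\Omega,V^\Omega$ be the fields in $\Omega$, normalized by $\int_{\partial\Omega}(U^\Omega-x)\,ds=0$ and $V^\Omega=x$ on $\partial\Omega$. We compare them with the free space fields, and put

$$E=U^\Omega-U,\qquad\tilde E=V^\Omega-V,\qquad\beta=|t||D|\le C|t|w_0.$$

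The energy estimate gives $\int_D|\nabla U|\le C|D|$, and we have $\Delta(U-x)=(1-k)\nabla\cdot(\chi_D\nabla U)$. So $U-x$ and its first two derivatives are bounded by $C\beta$ at distance at least $\delta/4$ from $D$. The same holds for $V-x$. The energy estimate for $E$ and the maximum principle for $\tilde E$ then give $\|E\|_{H^1(\Omega)}\le C\beta$ and $|\tilde E|\le C\beta$.

Choose a smooth convex domain $G$ with positive curvature such that $D\subset G\subset\Omega$ and $\partial G$ has distance at least $\delta/4$ from $D$ and from $\partial\Omega$. By Blaschke's theorem, finitely many such domains suffice for all $D$. Interior estimates give $\|E\|_{C^2(\partial G)}\le C\beta$, and hence $|E|\le C\beta$ in $G$.

Let $|t|$ be small. For every matrix $M$ of norm at most $c/\beta$, the map $U+ME$ is so close to the identity in $C^2(\partial G)$ that Theorem B applies. Thus $\det(\nabla U+M\nabla E)\ge0$ in $G\setminus\partial D$. Choosing $M$ of rank one shows that $\nabla E(\nabla U)^{-1}$ has norm at most $\beta/c$ wherever $\det\nabla U>0$. These points are dense. Taking exterior limits of the tangential and normal derivatives, we get

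$$|\dot E|\le C\beta|\dot U|,\qquad|\dot{\tilde E}|\le C\beta|\dot V|\qquad\text{on }\partial D.$$

The choice $M=\mathrm{Id}$ gives $\det\nabla U^\Omega>0$ almost everywhere in $G$. At points outside $G$ with distance at least $\delta$ from $\partial\Omega$ the Jacobian is positive as well, because $|\nabla U^\Omega-\mathrm{Id}|\le C\beta$ there.

Since $\|x\|_D\le|x|/w_0$ and $\beta\le C|t|w_0$, estimate (5.6) remains true for $U^\Omega$ and $V^\Omega$. Moreover, for $\|a-x_D\|_D\le1/12$,

$$|\omega_a^\Omega-\omega_a|\le C|t|\,w_0\,(|\dot U|+|\dot V|).$$

By (5.7), $\omega^\Omega_a\ge0$ for small $|t|$. The argument of part (a) now applies to $U^\Omega$ and $V^\Omega$. ∎
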